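# A short proof of Noguchi's Second Main Theorem for the exponential map of a semi-abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noguchi proved a Second Main Theorem, truncated at level one, for the curve $(\exp_A f,f)$ and its jet lifts, where $A$ is a semi-abelian variety and $f$ is an entire curve in its Lie algebra. We give a short proof by working over the differential field of small functions. The only analytic input is classical one-variable Nevanlinna theory. The analytic Ax–Schanuel theorem follows in a few more lines.

## 1. Introduction

Throughout, $A$ is a complex semi-abelian variety of dimension $n\ge1$, the map $f=(f_1,\dots,f_n):\mathbb C\to\operatorname{Lie}A=\mathbb C^n$ is entire and nonconstant, and $g=\exp_A f$. Let $T=T(r)$ be the order function of $g$ for a projective embedding of $A$. Another embedding changes $T$ by a bounded factor.

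We write $h=o(T)$ if, for every $\varepsilon>0$, we have $|h(r)|\le\varepsilon T(r)$ outside a set of finite measure, which may depend on $\varepsilon$. This is the error term $S_{\varepsilon,\exp_Af}$ of [No].

Fix $k\ge0$, put $J=\mathbb C^{n(k+1)}$, and let $\bar J$ be any projective compactification of $J$. The $k$-jet lift of $(g,f)$ is
$$\gamma_k=(g,f,f',\dots,f^{(k)}):\mathbb C\to A\times J.$$
Let $X_k$ be the Zariski closure of its image. We write $T(r,\Sigma)$ and $N_1(r,\Sigma)$ for the order function and the truncated counting function of $\gamma_k$ with respect to a subscheme $\Sigma$. The definitions are recalled in §4.

**Theorem 1** (Noguchi [No, Theorem 1.6]). *Let $Z\subsetneq X_k$ be a reduced closed algebraic subset. There is a smooth projective equivariant compactification $\bar A$ of $A$ such that the closure $\bar Z\subset\bar A\times\bar J$ satisfies:*

*(i) $T(r,\bar Z)\le N_1(r,Z)+o(T)$;*

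*(ii) $T(r,\bar Z)=o(T)$ if $\operatorname{codim}_{X_k}Z\ge2$.*

Noguchi assumes that $f$ is nondegenerate, which we do not need. His statement also has a part (iii), on divisors, which he obtains as the case $k=0$ of (i). Its literal wording in the arXiv version claims more than that special case and is false. Section 6 gives counterexamples and proves the corrected statement.

### Previous proofs

For $g$ itself, the Second Main Theorem with some finite truncation level is due to Noguchi, Winkelmann and Yamanoi [NWY1]; see also Siu and Yeung [SY]. Level one was reached by Yamanoi [Y] for abelian varieties, and in [NWY2] for semi-abelian varieties and jet lifts. A full account is in [NW, Chapter 6]. Noguchi proves Theorem 1 by indicating how to adapt that chapter. Z. Wang's recent extension to maps from $\mathbb C^p$ [W] follows the same method.

That method uses:

- jet spaces, jets of jets, and the logarithmic Bloch–Ochiai theorem;
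- quotients by stabilizers, with the resulting case distinctions;
- compactifications obtained from a theorem of Vojta and equivariant resolution;
- a base change that splits $A$ as a product;
- Yamanoi's non-reduced contact schemes, with desingularization and semicontinuity, to construct an auxiliary divisor.

For tori there is a second approach, due to Levin and J. T.-Y. Wang [LW] and to Guo, Sun and J. T.-Y. Wang [GSW]. It relies on Second Main Theorems with moving targets in projective space.

### What is new

The contribution is a proof of Theorem 1 that uses none of the ingredients just listed and no earlier Second Main Theorem. It rests on three points.

1. The codimension-two estimate is a statement about any finitely generated differential ring of meromorphic functions. It follows from counting linear conditions (Lemma 3).
2. The group structure is exploited through one observation: translation by $g$ turns a differential ideal into an ideal with constant coefficients (§4, Step 1).
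3. The compactification need only ensure that $\bar Z$ contains no limit of translates of $X_k$. This follows from $\dim Z<\dim X_k$ (Lemma 4).

Several ideas are inherited. The plan of bounding multiplicities and then placing tangencies in codimension two comes from [NWY1, Y, NWY2]. So do the use of translates of the curve and the comparison of Hilbert functions. For tori, the derivation $\delta$ below appears in [GSW]. Descent of differential ideals to the constants is standard in differential Galois theory [PS, Chapter 1]. Lemma 4 adapts the Hilbert scheme construction of tropical compactifications [Te], which goes back to Kapranov.

## 2. Small functions and an auxiliary function

We use the First Main Theorem, the elementary properties of Nevanlinna's characteristic $T(r,\psi)$, and two classical estimates from [H, Chapters 1–3]. Both hold outside a set of finite measure.

- **(N1)** If $\psi\not\equiv0$ is meromorphic, then $m(r,\psi^{(j)}/\psi)=O(\log^+T(r,\psi)+\log r)$. This is the lemma on the logarithmic derivative.
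- **(N2)** If $\psi$ is entire and nonconstant, then $\log^+\max_{|z|\le r}|\psi|=O(r\,T(r,\psi)^2)$. This is the Poisson–Jensen bound $\frac{R+r}{R-r}T(R,\psi)$ with $R=r+1/T(r,\psi)$, combined with Borel's lemma $T(R,\psi)\le2T(r,\psi)$.

Write $A$ as an extension of an abelian variety $A_0$ by a torus $G=(\mathbb C^*)^\rho$. The bundle $A\to A_0$ is Zariski locally trivial. Every algebraic morphism $\mathbb A^1\to A$ is constant. Hence $g$ is transcendental and $T(r)/\log r\to\infty$.

Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$, and put
$$K=\{a\in\mathcal M: T(r,a)=o(T)\}.$$
This is a field containing $\mathbb C(z)$. By (N1) it is closed under differentiation.

The following is a form of Noguchi's key estimate.

**Lemma 2.** *Each $f_j$ lies in $K$.*

*Proof.* We have $f_j'\,dz=g^*\omega$ for an invariant $1$-form $\omega$ on $A$. Over a small affine open set $U\subset A_0$, identify $A$ with $U\times G$. Then
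$$\omega=\sum_i c_i\,\frac{dt_i}{t_i}+\sum_i a_i\,d\varphi_i,$$
where the $t_i$ are the coordinates of $G$, the $c_i$ are constants, and $a_i,\varphi_i\in\mathcal O(U)$.

Write $a_i\,d\varphi_i=a_i\varphi_i\,d\varphi_i/\varphi_i$, and cover $A_0$ by finitely many compact subsets of such sets $U$. This gives $|f_j'|\le C\sum|\psi'/\psi|$, where the sum is over finitely many meromorphic functions $\psi$ with $T(r,\psi)=O(T)$. By (N1),
$$T(r,f_j')=O(\log T+\log r).$$
This and the remaining estimates hold outside a set of finite measure.

If $f_j$ is a polynomial, there is nothing to prove. Otherwise $T(r,f_j')/\log r\to\infty$, so the last estimate forces $r\le T^{1/2}$. Applying (N2) to $f_j'$ and integrating gives
$$T(r,f_j)\le\log^+\max_{|z|\le r}|f_j|=O(T^{1/2}\log^2T)=o(T).\qquad\square$$

Below, the zero ring and the empty scheme have dimension $-\infty$. For an effective divisor $\nu$ on $\mathbb C$, put
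$$N(r,\nu)=\int_1^r\sum_{|z|<t}\nu(z)\,\frac{dt}t.$$
A discrete set is regarded as a divisor with all multiplicities equal to one.

**Lemma 3.** *Let $R=K[w_1,\dots,w_s]\subset\mathcal M$ be closed under differentiation, with $T(r,w_i)=O(T)$. Let $\mathfrak a=(h_1,\dots,h_b)$ be an ideal with $\dim R/\mathfrak a\le\dim R-2$. Let $E$ be the set of common zeros of the $h_i$ at which all the $w_i$ are holomorphic. Then $N(r,E)=o(T)$.*

*Proof.* Put $v=\dim R$. Let $R_q$ be the $K$-span of the monomials in the $w_i$ of degree at most $q$. By the growth of Hilbert functions, $\dim_KR_q\asymp q^v$, while the image of $R_q$ in $R/\mathfrak a$ has dimension $O(q^{v-2})$. Since $w_i'\in R$, there is a $c\ge0$ such that differentiation maps $R_q$ into $R_{q+c}$ for all $q$.

Fix an integer $t\ge1$, and set
$$L_j=\{P\in R_q: P,P',\dots,P^{(j-1)}\in\mathfrak a\},\qquad L_0=R_q.$$
By Leibniz's rule, $L_j$ is a $K$-vector space, and the map $P\mapsto P^{(j)}\bmod\mathfrak a$ is $K$-linear on $L_j$. Its kernel is $L_{j+1}$, and its image lies in the image of $R_{q+cj}$. Hence
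$$\dim_KR_q/L_{tq}\le tq\cdot O\big((q+ctq)^{v-2}\big)=O_t(q^{v-1}).$$
For large $q$ there is therefore a nonzero $P\in L_{tq}$.

Express $P,\dots,P^{(tq-1)}$ as $R$-linear combinations of the $h_i$. Only finitely many coefficients from $K$ occur, and their poles have counting function $o(T)$. At every other point of $E$, the function $P$ vanishes to order at least $tq$. The First Main Theorem gives
$$tq\,N(r,E)\le T(r,P)+o(T)\le q\sum_iT(r,w_i)+o(T).$$
Thus $N(r,E)\le(C/t)\,T+o(T)$ with $C$ independent of $t$. Since $t$ is arbitrary, the lemma follows. $\square$

## 3. The compactification

In §§3–4, $J$ is any quasi-projective variety, with a projective compactification $\bar J$. If $\bar A$ is an equivariant compactification of $A$, we write the action as $a+y$. For $\xi=(a,\zeta)\in A\times J$ and $y\in\bar A$, put $\xi+y=(a+y,\zeta)$.

We use three standard facts.

- The Hilbert scheme of a projective variety, with fixed Hilbert polynomial, is projective [Ko, Theorem I.1.4].
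- A normal projective toric variety has a smooth projective toric resolution [CLS, Theorem 11.1.9].
- If $\bar G\supset G$ is a smooth projective toric variety, then the associated bundle $A\times^G\bar G$ over $A_0$ is a smooth projective equivariant compactification of $A$. It is projective because a $G$-linearized ample bundle on $\bar G$ induces a bundle that is ample relative to $A_0$.

**Lemma 4.** *For every closed algebraic subset $Z\subset A\times J$ there is a smooth projective equivariant compactification $\bar A$ such that the closure $\bar Z\subset\bar A\times\bar J$ satisfies*
$$\dim\{\xi\in A\times J:\xi+y\in\bar Z\}\le\dim Z\qquad\text{for all }y\in\bar A.$$

*Proof.* Let $A_1=A\times^G\mathbb P^\rho$, and let $Z_1$ be the closure of $Z$ in $A_1\times\bar J$. Let $H$ be the Hilbert scheme of subschemes of $A_1\times\bar J$ with the same Hilbert polynomial as $Z_1$. All of them have dimension $\dim Z$. The connected group $A$ acts on $H$ by translation. Define $\phi:A\to H$ by $\phi(a)=Z_1-a$.

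Normalize the closure of the graph of $\phi|_G$ in $\mathbb P^\rho\times H$, and take a toric resolution. This gives a smooth projective toric variety $\bar G$ to which $\phi|_G$ extends. Put $\bar A=A\times^G\bar G$. The morphism $(a,t)\mapsto\phi(t)-a$ on $A\times\bar G$ descends to an extension $\phi:\bar A\to H$ with
$$\phi(a+y)=\phi(y)-a.$$

The condition $(0,\zeta)\in\phi(x)$ is closed in $(x,\zeta)\in\bar A\times\bar J$. It holds on $Z$, hence on $\bar Z$. So if $(a+y,\zeta)\in\bar Z$, then $(0,\zeta)\in\phi(y)-a$, that is, $(a,\zeta)\in\phi(y)$. The set in the statement is therefore contained in $\phi(y)$, which has dimension $\dim Z$. $\square$

## 4. The main estimate

Let $u:\mathbb C\to J$ be any holomorphic map with $T_u=o(T)$. Put $\gamma=(g,u)$, and let $X\subset A\times J$ be the Zariski closure of $\gamma(\mathbb C)$. It is irreducible. Let $\bar A$ be a smooth projective equivariant compactification, and let $\Sigma\subset\bar A\times\bar J$ be a closed subscheme not containing $X$.

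Embed $\bar A$ and $\bar J$ in projective spaces. Write $g=[g_0:g_1:\cdots]$ and $u=[u_0:u_1:\cdots]$, in each case with entire coordinates having no common zero. We may assume that $u_0\not\equiv0$ and all $g_i\not\equiv0$. Choose forms $F_\alpha$ of a common bidegree $(d,d)$ that define $\Sigma$. Using maximum norms, put
$$\lambda(z)=\log\frac{\|g(z)\|^d\,\|u(z)\|^d}{\max_\alpha|F_\alpha(g(z),u(z))|},\qquad \nu(z)=\min_\alpha\operatorname{ord}_zF_\alpha(g,u).$$

The function $\lambda$ is bounded below, and $m(r,\Sigma)$ is its mean over $|z|=r$. The counting functions are $N(r,\Sigma)=N(r,\nu)$ and $N_1(r,\Sigma)=N(r,\min(\nu,1))$. By the First Main Theorem, the order function, written $T_\gamma(r,\omega_\Sigma)$ in [No], is
$$T(r,\Sigma)=m(r,\Sigma)+N(r,\Sigma)+O(1).\tag{1}$$

**Theorem 5.** *Assume that*
$$X+y\not\subset\Sigma\qquad\text{for every }y\in\bar A.\tag{$*$}$$
*Let $Z=\Sigma\cap X$ be the scheme-theoretic intersection. Then:*

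*(a) $m(r,\Sigma)=o(T)$;*

*(b) $N(r,\Sigma)=o(T)$ if $\dim Z\le\dim X-2$;*

*(c) $N(r,\Sigma)=N_1(r,\Sigma)+o(T)$ if $Z$ is reduced.*

*Proof.* Regard $g$ as a point of $A(\mathcal M)$ and $u$ as a point of $J(K)$. Subscripts $K$ and $\mathcal M$ denote extension of scalars. Let $\Sigma_u\subset\bar A_K$ be the fibre of $\Sigma$ over $u$.

### Step 1. Invariant subschemes are translates of constant ones

Let $\theta_1,\dots,\theta_n$ be the vector fields on $\bar A$ given by the standard basis of $\operatorname{Lie}A$. They are regular because $A$ acts on $\bar A$. For an affine open set $U\subset\bar A$, regard the elements of $\mathcal M\otimes_{\mathbb C}\mathcal O(U)$ as functions $P(z,x)$, and define
$$\delta=\partial_z+\sum_jf_j'(z)\,\theta_j.$$
This is a derivation of the structure sheaf of $\bar A_{\mathcal M}$. By Lemma 2 it is also a derivation of the structure sheaf of $\bar A_K$. The chain rule gives
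$$\partial_z\big[P(z,g(z)+x)\big]=(\delta P)(z,g(z)+x).\tag{2}$$
In particular, writing $P(g)$ for $P(z,g(z))$, we have $P(g)'=(\delta P)(g)$.

**Claim.** *If the ideal sheaf of a closed subscheme $Y\subset\bar A_K$ is stable under $\delta$, then $Y_{\mathcal M}=g+(Y_0)_{\mathcal M}$ for a closed subscheme $Y_0\subset\bar A$ defined over $\mathbb C$.*

By (2), the ideal $I\subset\mathcal M\otimes\mathcal O(U)$ of $Y_{\mathcal M}-g$ is stable under $\partial_z$. Take a finite-dimensional subspace $Q\subset\mathcal O(U)$ and fix a basis of it. Then $I\cap(\mathcal M\otimes Q)$ is a space of row vectors over $\mathcal M$ that is stable under differentiation.

Consider its basis in reduced row echelon form. The derivative of a basis vector lies in the space and is zero in every pivot position. It is therefore zero, and the basis vectors are constant. Thus $I=\mathcal M\otimes(I\cap\mathcal O(U))$. The ideals $I\cap\mathcal O(U)$ are compatible with localization and define $Y_0$. This proves the claim.

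### Step 2. Proximity and multiplicities

The ideal of $\Sigma_u$ and all its iterated $\delta$-derivatives generate a $\delta$-stable ideal. Let $Y\subset\Sigma_u$ be the subscheme it defines. If $Y$ were nonempty, the claim would give a point $y\in\bar A(\mathbb C)$ with $g+y\in\Sigma_u(\mathcal M)$. Then $\gamma(z)+y\in\Sigma$ for all $z$, so $X+y\subset\Sigma$. This contradicts $(*)$. Hence $Y$ is empty.

On the chart $U_i=\bar A\cap\{x_i\ne0\}$, the ideal of $\Sigma_u$ is generated by the functions $P_\alpha=F_\alpha(x/x_i,u/u_0)$. So finitely many of the $\delta^jP_\alpha$ generate the unit ideal. Evaluating at $g$, we get for each $i$ an identity
$$1=\sum_\alpha\sum_{j=0}^{l}c_{\alpha j}\,p_\alpha^{(j)},\qquad p_\alpha=\frac{F_\alpha(g,u)}{(g_iu_0)^d}.\tag{3}$$
Here each $c_{\alpha j}$ is a polynomial in $g_0/g_i,\,g_1/g_i,\dots$ with coefficients in $K$. We suppress the index $i$, use the same $l$ for all $i$, and omit any $p_\alpha$ that vanishes identically. Let $\mathcal C\subset K$ be the finite set of all coefficients that occur.

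At a point $z$, choose $i$ with $|g_i(z)|=\|g(z)\|$. Then $|c_{\alpha j}(z)|\le C\max_{a\in\mathcal C}|a(z)|$. Dividing (3) by $\max_\alpha|p_\alpha|$ gives
$$\lambda\le d\log\frac{\|u\|}{|u_0|}+\sum_{a\in\mathcal C}\log^+|a|+\sum_{i,\alpha,j}\log^+\Big|\frac{p_\alpha^{(j)}}{p_\alpha}\Big|+O(1).$$
The first two terms have mean $o(T)$ over $|z|=r$. So does the third, by (N1), since $T(r,p_\alpha)\le dT+o(T)$. This proves (a).

At any point $z$, with the same choice of $i$, some term of (3) has order at most $0$. Taking $j$ derivatives lowers the order by at most $j$. Hence
$$\nu(z)\le l+e(z),\qquad\text{where } e=d\operatorname{div}(u_0)+\sum_{a\in\mathcal C}(a)_\infty.\tag{4}$$
Here $(a)_\infty$ is the polar divisor of $a$, so $N(r,e)=o(T)$.

### Step 3. Passing from $\mathbb C$ to $K$

Let $V\subset A_K$ be the smallest closed $K$-subvariety containing the point $g$. Put $W=V\cap\Sigma_u$. We show that
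$$\dim W\le\dim V+\dim Z-\dim X,\qquad\text{and $W$ is reduced if $Z$ is.}\tag{5}$$
Recall that in characteristic zero, reducedness is unaffected by extension of the ground field.

The ideal of the closure of $V$ in $\bar A_K$ consists of the $P$ with $P(g)=0$, so it is $\delta$-stable. By Step 1,
$$V_{\mathcal M}=g+B_{\mathcal M}$$
for a reduced closed subscheme $B\subset A$ with $\dim B=\dim V$.

The fibre $X_u\subset A_K$ contains $g$, hence contains $V$. For $b\in B(\mathbb C)$ we therefore have $\gamma(z)+b\in X$ for all $z$, and so $X+b\subset X$. Both are irreducible of the same dimension, so
$$X+b=X\qquad(b\in B(\mathbb C)).\tag{6}$$

Thus $(b,\xi)\mapsto(b,\xi+b)$ is an automorphism of $B\times X$. Let $\Gamma$ be the inverse image of $B\times Z$ under it, so that $\Gamma\cong B\times Z$. The generic fibre of the projection $\Gamma\to X$ has dimension at most $\dim B+\dim Z-\dim X$, and it is reduced if $Z$ is.

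By the definition of $X$, the point $\gamma\in X(\mathcal M)$ lies over the generic point of $X$. The fibre of $\Gamma$ over $\gamma$ is the subscheme of $B_{\mathcal M}$ defined by the condition $(g+b,u)\in\Sigma$. This is $W_{\mathcal M}-g$, which proves (5).

### Step 4. Conclusion

Cover $g(\mathbb C)$ by finitely many affine open sets $U\subset A$, each meeting $g(\mathbb C)$ and contained in some chart $U_i$. By (4), it suffices to show that for each such $U$ the set
$$E_\mu=\{z\in g^{-1}(U): u_0(z)\ne0,\ \nu(z)\ge\mu\}$$
has counting function $o(T)$, where $\mu=1$ for (b) and $\mu=2$ for (c).

Let $w_1,\dots,w_s$ be the pullbacks by $g$ of generators of $\mathcal O(U)$. They are holomorphic on $g^{-1}(U)$ and have characteristic $O(T)$. The ring
$$R=K[w_1,\dots,w_s]\subset\mathcal M$$
is the coordinate ring of $V\cap U_K$, so $\dim R=\dim V$. It is closed under differentiation by (2). The ideal of $W$ in $R$ is $I=(p_\alpha)_\alpha$, and the identity (3) holds in $R$.

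*Proof of (b).* By (5), $\dim R/I\le\dim R-2$. The $p_\alpha$ vanish on $E_1$. Apply Lemma 3 to $I$.

*Proof of (c).* By (5), $I$ is radical. Put $\mathfrak a=(p_\alpha,p_\alpha')_\alpha$. This ideal contains the derivative of every element of $I$.

Suppose that a minimal prime $\mathfrak p$ of $I$ contains $\mathfrak a$. Since $I$ is radical, there is a $c\notin\mathfrak p$ with $c\,\mathfrak p\subset I$. For $h\in\mathfrak p$ we get
$$ch'=(ch)'-c'h\in\mathfrak p,$$
so $h'\in\mathfrak p$. Then $\mathfrak p$ contains every $p_\alpha^{(j)}$, contradicting (3).

Every prime containing $\mathfrak a$ therefore strictly contains a minimal prime of $I$. Also $I\ne0$ by (3), and $R$ is a domain. Hence $\dim R/\mathfrak a\le\dim R-2$. The $p_\alpha$ and $p_\alpha'$ vanish on $E_2$. Apply Lemma 3 to $\mathfrak a$. $\square$

### Proof of Theorem 1

Take $u=(f,f',\dots,f^{(k)})$. Its coordinates lie in $K$ by Lemma 2, so $T_u=o(T)$. Here $X=X_k$.

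Choose $\bar A$ by Lemma 4 and put $\Sigma=\bar Z$. Condition $(*)$ holds because $\dim Z<\dim X_k$. The scheme $\Sigma\cap X_k=Z$ is reduced. By (1), parts (a) and (c) of Theorem 5 give (i), and parts (a) and (b) give (ii). $\square$

The compactification depends only on $Z$ and $\bar J$, not on $f$. Taking $u=(f',\dots,f^{(k)})$ instead gives parts (i) and (ii) of the Main Theorem of [NWY2].

## 5. The analytic Ax–Schanuel theorem

Call $f$ *nondegenerate* if $g(\mathbb C)$ lies in no translate of a proper connected algebraic subgroup of $A$.

**Corollary 6** (Ax [Ax]; [No, Theorem 1.3]). *If $f$ is nondegenerate, then $\dim X_0\ge n+1$.*

*Proof.* Take $u=f$, and let $V$ and $B$ be as in Step 3. Their construction does not involve $\Sigma$.

A meromorphic root of a monic polynomial with coefficients $a_i$ has characteristic at most $\sum T(r,a_i)+O(1)$. If $\dim V=0$, the coordinates of $g$ would be algebraic over $K$, and we would get $T=o(T)$. Hence $\dim B=\dim V\ge1$. By (6), the identity component $S$ of the stabilizer of $X_0$ in $A$ has positive dimension.

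We now use induction on $n$. If $S=A$, as must happen when $n=1$, then $X_0$ is the product of $A$ and the Zariski closure of $f(\mathbb C)$. So $\dim X_0\ge n+1$.

Otherwise, $f$ induces a nondegenerate curve in $\operatorname{Lie}(A/S)$. The corresponding variety $X_0'$ has dimension at least $n-\dim S+1$ by induction. The map $X_0\to X_0'$ is dominant, and its fibres are unions of $S$-orbits. Hence $\dim X_0\ge n+1$. $\square$

## 6. Divisors: part (iii) of Noguchi's theorem

Let $k=0$, and let $\bar J$ be smooth, for instance $\mathbb P^n$. Let $D$ be a reduced effective divisor on $A\times\operatorname{Lie}A$ that does not contain $X_0$. Part (iii) in the arXiv version of [No] states that, for a suitable $\bar A$,
$$T(r,L(\bar D))\le N_1(r,D)+o(T).\tag{7}$$
It is justified there as a special case of (i). That identifies $\bar D\cap\bar X_0$ with the closure of the reduced set $D\cap X_0$, and these can differ. The correct statement is as follows.

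**Corollary 7.** *Put $Z=(D\cap X_0)_{\rm red}$.*

*(1) For the compactification of Theorem 1, $T(r,\bar Z)\le N_1(r,D)+o(T)$. In particular, (7) holds if $\bar D\cap\bar X_0=\bar Z$ as schemes, for example if $X_0=A\times\operatorname{Lie}A$.*

*(2) More generally, (7) holds for a smooth projective equivariant $\bar A$ whenever the scheme $D\cap X_0$ is reduced and $\bar D\cap\bar X_0$ contains no set $X_0+y$ with $y\in\bar A$.*

*Proof.* Since $\gamma_0$ lies in $X_0$, we have $N_1(r,D)=N_1(r,Z)$ and $T(r,L(\bar D))=T(r,\bar D\cap\bar X_0)+O(1)$. The first assertion is now Theorem 1(i). The second is Theorem 5(a) and (c) for $\Sigma=\bar D\cap\bar X_0$. $\square$

Neither hypothesis in the second assertion can be dropped. Let $A=(\mathbb C^*)^2$ with coordinates $w_1,w_2$, and let $z_1,z_2$ be the coordinates of $\operatorname{Lie}A$. Take the nondegenerate curve $f(z)=(z,\sqrt2\,z)$, for which $T\asymp r$. The function $\ell=z_2-\sqrt2\,z_1$ vanishes on $X_0$. For each of the following smooth divisors, (7) fails on every smooth projective equivariant $\bar A$.

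- Let $D=\{(w_1-1)^2+\ell=0\}$. Its equation pulls back to $(e^z-1)^2$. So $N_1(r,D)\sim r/\pi$, while $T(r,L(\bar D))\ge2N_1(r,D)-O(1)$.
- Let $D=\{1+\ell w_1=0\}$. It misses $X_0$, so $N_1(r,D)=0$. Up to a divisor pulled back from $\bar J$, the divisor $\bar D$ is linearly equivalent to the polar divisor of $w_1$. Hence $T(r,L(\bar D))\ge m(r,e^z)-O(\log r)=r/\pi-O(\log r)$.
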